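\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}

\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\cores}{cor}
\newcommand{\N}{\mathrm{N}}
\newcommand{\I}{\mathrm{I}}
\newcommand{\nat}{\mathbb{N}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[The index of exponent-$4$ algebras]
{A short proof of the $u$-invariant bound on the index of exponent-$4$ algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Becher and Bing\"ol showed that, over a nonreal field of characteristic different
from $2$ and of $u$-invariant $u\geq 2$, a central simple algebra of exponent $4$ has
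index at most $2^{3(u/2-1)}$. A short proof is given. Apart from textbook facts, it uses
only that quaternion algebras generate the $2$-torsion of the Brauer group.
The argument extends to exponent $2^e$ over fields containing $\zeta+\zeta^{-1}$ for a
primitive $2^e$-th root of unity $\zeta$.

\medskip\noindent
{\sc Classification} (MSC 2020): 11E81, 16K20, 16K50
\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a field of characteristic different from $2$, with absolute Galois group
$G_F$. By a \emph{character} of $G_F$ we mean a continuous homomorphism
$\chi:G_F\to\mathbb{Q}/\mathbb{Z}$. A character of order $n$ determines a cyclic
extension $L/F$ of degree $n$ and a generator $\sigma$ of its Galois group with
$\chi(\sigma)=\frac1n$. For $t\in F^\times$, adjoining to $L$ an element $z$ with
$$z^n=t\quad\text{and}\quad zx=\sigma(x)z\quad\text{for }x\in L$$
produces a \emph{cyclic algebra} of degree $n$. We write $[\chi,t)$ for its class in the
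Brauer group $\Br(F)$. If $\chi$ is the character of $F(\sqrt a)/F$, where
$a\in F^\times$, then this is the \emph{quaternion class} $(a,t)_F$.
Our general references are \cite{GS} for algebras and \cite{Lam} for quadratic forms.

Let $\Br_n(F)$ be the kernel of multiplication by $n$ on $\Br(F)$. The
\emph{$n$-symbol length} $\lambda_n(F)$ is the least $l\in\nat=\{0,1,\dots\}$ such that
each element of $\Br_n(F)$ is a sum of $l$ classes of cyclic algebras of degree dividing
$n$, or $\infty$ if there is no such $l$.
We rely on one deep result, which concerns exponent $2$ and involves no bound.

\begin{thm}[Merkurjev]\label{T:Mer}
Over any field of characteristic different from $2$, the quaternion classes generate
the $2$-torsion of the Brauer group.
\end{thm}
\begin{proof}
See \cite{Mer81}.
\end{proof}

Assume for the moment that $F$ is \emph{nonreal}, that is, $-1$ is a sum of squares in
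$F$. The \emph{$u$-invariant} $u(F)$ is then the supremum of the dimensions of the
anisotropic quadratic forms over $F$. Kahn \cite[Th\'eor\`eme 2]{Kahn} used
Theorem~\ref{T:Mer} to bound $\lambda_2(F)$ in terms of $u(F)$.
For exponent $4$, generation by cyclic algebras goes back to Merkurjev and Suslin
\cite[Proposition 16.6]{MS}. Becher and Bing\"ol made this quantitative and proved in
\cite[Corollary 3.12]{BB} that
$$\log_2\ind\alpha\,\leq\,\max\left\{0,\,3\left(\tfrac12u(F)-1\right)\right\}
\quad\text{for all }\alpha\in\Br_4(F).$$
The aim of this note is a simpler proof of their bound. It also covers the finer
statements for arbitrary fields behind it, namely
\cite[Proposition 3.6 and Theorem 3.11]{BB}.

We keep the plan of \cite{BB}, which is to write $2\alpha$ as a short sum of quaternion
classes and to halve each of them. In \cite{BB} this is done in three stages.
First, $2\alpha$ is shown to be the corestriction of a $2$-torsion class over
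$K=F(\sqrt{-1})$. This uses a vanishing result in $H^3(F,\mu_2)$ from
\cite[Corollary A4]{LLT} and the long exact cohomology sequence of $K/F$.
Second, $2\alpha$ is represented by a $2$-torsion quadratic form over $F$, which is
decomposed inductively into scaled $2$-torsion Pfister forms. Third, the resulting
classes are halved by means of Albert's embedding criterion for cyclic extensions.

None of these tools is needed below. In Section~\ref{S:length}, we read off the number
of terms from a single diagonalisation over $K$. In Section~\ref{S:half}, we settle the
first and the third stage by explicit formulas with Kummer characters of $K$, and we
reach the bound in Corollary~\ref{C:main}. Section~\ref{S:higher} is a complement on
higher exponents.

Several of the ideas are classical. Splitting off the part of a form that is defined
over $F$ is the device behind the Elman--Lam bound on the $u$-invariant of a quadratic
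extension \cite[Theorem 4.3]{EL}; see also \cite{BGT}. The symbol computation in
Proposition~\ref{P:relative} is that of Bass and Tate \cite{BT}. The point here is that it
creates no new slots outside $F$, so it does not lengthen the sum. For the use of
corestriction to make up for missing roots of unity, see \cite{Mer83}.

\section{Sums of quaternion classes}\label{S:length}

Throughout, $i$ is a square root of $-1$ in a fixed separable closure of $F$, and
$K=F(i)$. All quadratic forms are regular. Let $u'(F)$ be the supremum of the dimensions
of the anisotropic forms $q$ over $F$ for which $q\perp q$ is hyperbolic, or
equivalently $q\simeq -q$. If $F$ is nonreal, then $u'(F)\leq u(F)$, with equality when
$K=F$.

Let $E$ be $F$ or $K$. The class $(a,b)_E$ is symmetric and bimultiplicative in $a$ and
$b$, and it vanishes if $a$ is a square or $a+b\in\{0,1\}$. Let $\I^2E$ be the group of
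Witt classes of even-dimensional forms of trivial discriminant. The Clifford algebra
gives a homomorphism $e_2:\I^2E\to\Br_2(E)$, which is invariant under scaling and sends
$\la1,-a,-b,ab\ra$ to $(a,b)_E$; see \cite[Chapter V]{Lam}.
By Theorem~\ref{T:Mer}, it is surjective. On a diagonal form in $\I^2E$, it is given by
the usual formula
\begin{equation}\label{E:Clifford}
e_2(\la a_1,\dots,a_{2n}\ra)=\sum_{j=1}^n(d_ja_{2j-1},\,d_ja_{2j})_E,
\qquad d_j=(-1)^{j-1}a_1\cdots a_{2j-2}.
\end{equation}
This yields Kahn's bound at once.

\begin{prop}[Kahn]\label{P:Kahn}
Let $F$ be nonreal. Each $\beta\in\Br_2(F)$ is a sum of at most
$\max\{0,\frac12u(F)-1\}$ quaternion classes.
\end{prop}
\begin{proof}
If $\beta\neq0$, then $\beta=e_2(\la a_1,\dots,a_{2n}\ra)$ for an anisotropic form in
$\I^2F$, so $2\leq 2n\leq u(F)$. After scaling we have $a_1=1$, and the first term in
\eqref{E:Clifford} vanishes.
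\end{proof}

A similar bound holds over $K$ if we disregard the classes $\beta_K$ extended from $F$.

\begin{prop}\label{P:relative}
Assume that $K\neq F$, and let $\gamma\in\Br_2(K)$. Then
$$\gamma=\beta_K+\sum_{j=1}^m(x_j,t_j)_K$$
for some $m\in\nat$ with $m\leq\max\{0,\frac12u'(F)-1\}$ and certain
$\beta\in\Br_2(F)$, $x_j\in K^\times$ and $t_j\in F^\times$.
\end{prop}
\begin{proof}
Choose a form $\varphi$ in $\I^2K$ with $e_2(\varphi)=\gamma$. Write
$\varphi\simeq\la c_1,\dots,c_r\ra\perp\psi$ with $c_1,\dots,c_r\in F^\times$ and $r$
maximal. Then $\psi$ represents no element of $F^\times$. Since isotropic forms are
universal, $\psi$ is also anisotropic. Hence $\psi(v)\notin F$ for every vector
$v\neq0$. Let $q(v)\in F$ be the coefficient of $i$ in $\psi(v)$. Then $q$ is an
anisotropic form over $F$ of dimension $2\dim\psi$, and $q\simeq-q$ because
$q(iv)=-q(v)$. Therefore $2\dim\psi\leq u'(F)$.

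If $\dim\psi=0$, then \eqref{E:Clifford} gives the statement with $m=0$. Otherwise write
$\psi\simeq\la x_0,x_1,\dots,x_m\ra$, so that $m\leq\frac12u'(F)-1$. The classes
$\beta_K+\sum_{j=1}^m(x_j,t_j)_K$ with $\beta\in\Br_2(F)$ and $t_j\in F^\times$ form a
subgroup $H$ of $\Br_2(K)$. We show that $\gamma\in H$.

As $\varphi$ has trivial discriminant, $x_0$ lies in the group generated by $F^\times$,
$K^{\times2}$ and $x_1,\dots,x_m$. By \eqref{E:Clifford}, $\gamma$ is thus a sum of
quaternion classes with both slots in this group. By bimultiplicativity, it suffices to
check that $(x_j,x_k)_K\in H$ for $1\leq j,k\leq m$. If $x_k=bx_j$ with $b\in F^\times$,
then $(x_j,x_k)_K=(x_j,-b)_K\in H$. Otherwise $x_j$ and $x_k$ form an $F$-basis of $K$,
so $ax_j+bx_k=1$ for some $a,b\in F$. These are nonzero because $x_j,x_k\notin F$.
Expanding $(ax_j,bx_k)_K=0$ gives
\[(x_j,x_k)_K=(a,b)_K+(x_j,b)_K+(x_k,a)_K\in H.\qedhere\]
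\end{proof}

\section{Dividing by $2$ in the Brauer group}\label{S:half}

For $x\in K^\times$, let $\chi_x$ be the Kummer character of $G_K$ attached to a fourth
root $\rho$ of $x$. Thus $\chi_x(g)=\frac k4$ if $g(\rho)=i^k\rho$. Then $4\chi_x=0$, and
$2\chi_x$ is the character of $K(\sqrt x)/K$. The class $[\chi,t)$ is additive in
$\chi$, being a cup product \cite[Section 4.7]{GS}. Hence
\begin{equation}\label{E:double}
2[\chi_x,t)=(x,t)_K\quad\text{for }x,t\in K^\times.
\end{equation}

When $K\neq F$, we write $\cores$ for the corestriction from $K$ to $F$, on Brauer
classes as well as on characters. It is additive and satisfies
$\cores(\alpha_K)=2\alpha$ for $\alpha\in\Br(F)$. For $x\in K^\times$ and
$t\in F^\times$, the projection formula \cite[Proposition 3.4.10]{GS} gives
\begin{equation}\label{E:proj}
\cores\,[\chi_x,t)=[\cores\chi_x,t)\quad\text{and}\quad
\cores\,(x,t)_K=(\N_{K/F}(x),t)_F.
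\end{equation}
On characters, $\cores$ is composition with the group-theoretic transfer
\cite[Chapter I, \S5]{NSW}. For $g\in G_F\smallsetminus G_K$, computing the transfer with
the coset representatives $1$ and $g$ gives $(\cores\chi)(g)=\chi(g^2)$.

\begin{lem}\label{L:cor}
If $K\neq F$, then $\cores\chi_a=0$ for all $a\in F^\times$.
\end{lem}
\begin{proof}
Let $\rho^4=a$ and $g\in G_F\smallsetminus G_K$. Then $g(i)=i^{-1}$ and
$g(\rho)=i^k\rho$ for some $k$, so $g^2(\rho)=i^{-k}i^k\rho=\rho$. Hence
$(\cores\chi_a)(g)=\chi_a(g^2)=0$. Such elements $g$ generate $G_F$.
\end{proof}

The next statement is the one for which \cite[Proposition 3.3]{BB} passes through
cohomology in degree $3$. The lemma allows us to write down the required class.

\begin{prop}\label{P:cor}
Assume that $K\neq F$, and let $\alpha\in\Br_4(F)$. Then $2\alpha=\cores\gamma$ for some
$\gamma\in\Br_2(K)$.
\end{prop}
\begin{proof}
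By Theorem~\ref{T:Mer}, we have $2\alpha=\sum_k(a_k,b_k)_F$ with $a_k,b_k\in F^\times$.
Set
$$\gamma=\alpha_K-\sum_k\,[\chi_{a_k},b_k).$$
Then $2\gamma=0$ by \eqref{E:double}, and $\cores\gamma=\cores(\alpha_K)=2\alpha$ by
\eqref{E:proj} and Lemma~\ref{L:cor}.
\end{proof}

Following \cite{BB}, for $\alpha\in\Br_4(F)$ let $\mu(\alpha)\in\nat\cup\{\infty\}$ be the
infimum of the lengths $m$ of expressions
\begin{equation}\label{E:mu}
2\alpha=\sum_{j=1}^m(s_j,t_j)_F
\end{equation}
in which $s_j,t_j\in F^\times$ and each $s_j$ is a sum of two squares in $F$.
Let $\mu(F)$ be the supremum of the $\mu(\alpha)$.

\begin{thm}\label{T:main}
Let $\alpha\in\Br_4(F)$. Then $\mu(\alpha)$ is finite and at most
$\max\{0,\frac12u'(F)-1\}$. Moreover, $\alpha$ is the sum of an element of $\Br_2(F)$
and of $\mu(\alpha)$ classes of cyclic $F$-algebras of degree dividing $4$.
\end{thm}
\begin{proof}
If $K=F$, then $u'(F)=u(F)$ and every element of $F$ is a sum of two squares, so the
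first claim holds by Proposition~\ref{P:Kahn}. If $K\neq F$, take $\gamma$ as in
Proposition~\ref{P:cor} and expand it as in Proposition~\ref{P:relative}. Since
$\cores(\beta_K)=2\beta=0$, we get
$$2\alpha=\cores\gamma=\sum_{j=1}^m(\N_{K/F}(x_j),t_j)_F$$
with $m\leq\max\{0,\frac12u'(F)-1\}$. The norms from $K$ are exactly the sums of two
squares in $F$, so the first claim holds again.

Now consider any expression \eqref{E:mu}. If $K=F$, set $\alpha_j=[\chi_{s_j},t_j)$.
If $K\neq F$, write $s_j=\N_{K/F}(x_j)$ and set $\alpha_j=[\cores\chi_{x_j},t_j)$.
In both cases $\alpha_j$ is the class of a cyclic $F$-algebra of degree dividing $4$, and
$2\alpha_j=(s_j,t_j)_F$ by \eqref{E:double} and \eqref{E:proj}. Hence
$\alpha-\sum_j\alpha_j\in\Br_2(F)$.
\end{proof}

\begin{cor}[Becher--Bing\"ol]\label{C:main}
The inequality $\lambda_4(F)\leq\lambda_2(F)+\mu(F)$ holds, and each
$\alpha\in\Br_4(F)$ has index $2^n$ for some $n\in\nat$ with
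$n\leq\lambda_2(F)+2\mu(F)$. If $F$ is nonreal, then
$$n\,\leq\,\max\left\{0,\,3\left(\tfrac12u(F)-1\right)\right\}.$$
\end{cor}
\begin{proof}
By Theorems~\ref{T:main} and~\ref{T:Mer}, $\alpha$ is represented by a tensor product of
$l\leq\lambda_2(F)$ quaternion algebras and $m\leq\mu(F)$ cyclic algebras of degree
dividing $4$. In particular, $\ind\alpha$ divides $2^{l+2m}$. If $F$ is nonreal, then
$l$ and $m$ are at most $\max\{0,\frac12u(F)-1\}$, by Proposition~\ref{P:Kahn} and
Theorem~\ref{T:main}.
\end{proof}

By \cite[Example 4.4]{BB}, the last bound is attained over certain fields with $u(F)=4$.

\section{Algebras of higher exponent}\label{S:higher}

Lemma~\ref{L:cor} depends only on the fact that $G_F\smallsetminus G_K$ inverts the
relevant root of unity. We can therefore run the induction on the exponent from
\cite[Proposition 2.5]{Tig} and \cite[Theorem 2.6]{BB} without having that root in $F$.
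For $e\leq2$, the hypothesis on $\zeta$ below is always satisfied. For $e=3$, it means
that $2$ is a square in $F$.

\begin{thm}\label{T:higher}
Let $F$ be nonreal and set $m=\max\{0,\frac12u(F)-1\}$. Let $e\geq1$ be such that
$\zeta+\zeta^{-1}\in F$ for a primitive $2^e$-th root of unity $\zeta$. Then
$\lambda_{2^e}(F)\leq em$, and $\log_2\ind\alpha\leq\frac{e(e+1)}2m$ for all
$\alpha\in\Br_{2^e}(F)$.
\end{thm}
\begin{proof}
The case $e=1$ is Proposition~\ref{P:Kahn}. Let $e\geq2$, $n=2^e$ and
$\alpha\in\Br_n(F)$. Since $\zeta^2+\zeta^{-2}\in F$, by induction it suffices to find at
most $m$ classes $\alpha_j$ of cyclic $F$-algebras of degree dividing $n$ such that
$\frac n2\alpha=\frac n2\sum_j\alpha_j$.

For $x\in F(\zeta)^\times$, define $\chi_x$ as before, with $n$ and $\zeta$ in place of
$4$ and $i$. Then $\frac n2[\chi_x,t)=(x,t)_{F(\zeta)}$. By Proposition~\ref{P:Kahn},
we have $\frac n2\alpha=\sum_k(a_k,b_k)_F$ with at most $m$ terms. If $\zeta\in F$, take
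$\alpha_k=[\chi_{a_k},b_k)$.

Otherwise $F(\zeta)/F$ is quadratic, and its nontrivial automorphism inverts $\zeta$ and
hence $i$. So $F(\zeta)=K$, and the proof of Lemma~\ref{L:cor} shows that
$\cores\chi_a=0$ for $a\in F^\times$. Thus the class
$$\gamma=\tfrac n4\Bigl(\alpha_K-\sum_k\,[\chi_{a_k},b_k)\Bigr)$$
satisfies $2\gamma=0$ and $\cores\gamma=\frac n2\alpha$. Expanding $\gamma$ as in
Proposition~\ref{P:relative}, we obtain at most $m$ pairs
$(x_j,t_j)\in K^\times\times F^\times$ with
$$\tfrac n2\alpha=\sum_j\cores\,(x_j,t_j)_K=\tfrac n2\sum_j\,[\cores\chi_{x_j},t_j).$$
Take $\alpha_j=[\cores\chi_{x_j},t_j)$.
\end{proof}

\end{document}
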